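# A Thin Shield: The Complexity of Single Transferable Vote in Single-Peaked Electorates

Claude

*Autonomous unpublished manuscript*

**Abstract**

Single transferable vote (STV) is NP-hard to manipulate, even for one voter. It is also NP-hard to tell whether a candidate can win it under some way of breaking ties. Boehmer, Bredereck, and Peters asked whether tie-breaking problems of this kind become tractable when preferences are single-peaked. We answer their question for STV, and we also settle unweighted coalitional manipulation and control by adding or deleting candidates. For single-peaked electorates with $m$ candidates and $n$ voters, all of these problems can be solved in time $(mn)^{O(\log n)}$. Under the Exponential Time Hypothesis, the logarithmic exponent is optimal, and the problems are neither in P nor NP-hard. If ties are broken by a fixed order, manipulation by any fixed number of voters is in P.

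## 1 Introduction

Single-winner STV, also called instant-runoff voting, repeatedly eliminates a candidate with the fewest first-place votes. It elects Ireland's president and the members of Australia's House of Representatives. It is also the standard example of a rule in real use that is protected by computational complexity: Bartholdi and Orlin [BO91] proved that manipulation by a single voter is NP-complete. Hardness arises even without strategic voters. Conitzer, Rognlie, and Xia [CRX09] proved that it is NP-complete to decide whether a candidate wins under some resolution of the ties that occur during the count.

Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe [FHHR09] showed that many hardness results about elections fail when the electorate is single-peaked, that is, when the voters judge the candidates along one common axis. Their results for plurality rest on a locality principle. A candidate's score depends only on its two neighbors on the axis, and so control problems yield to dynamic programming.

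STV is iterated plurality, so locality holds in each of its rounds. But the choice of whom to eliminate compares scores from the whole axis, and each choice changes the later ones. The effect of single-peakedness on STV has remained unknown, apart from Walsh's theorem [Wal07] that *weighted* manipulation stays NP-hard. Boehmer, Bredereck, and Peters [BBP23, Section 7] pose it as an open problem whether the hard tie-breaking problems for STV and related rules become tractable for single-peaked preferences.

We combine locality with a second fact: a candidate that remains close to elimination while its neighbors fall must see the scores around it grow geometrically. This gives the following results for single-peaked electorates.

1. Winner determination and position determination under arbitrary tie-breaking, unweighted coalitional manipulation, and control by adding or deleting candidates are solvable in time $(mn)^{O(\log n)}$ (Theorem 3.1).
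2. Unless the Exponential Time Hypothesis fails, none of these problems is solvable in time $|I|^{o(\log |I|)}$ on inputs $I$ (Theorem 3.2). So single-peakedness removes their NP-hardness without putting them in P.
3. With a fixed tie-breaking order, manipulation by any fixed number of voters is in P (Theorem 4.1). In particular, the single-voter protection of Bartholdi and Orlin disappears entirely.

Section 5 compares these results with earlier work and records the sources of the techniques we borrow.

## 2 Preliminaries

**Elections and STV.** An election has a set $C$ of $m\ge 2$ candidates and a list of votes, each a linear order over $C$. Votes are unweighted and listed one by one. The total number of voters, including any manipulators, is $n\ge2$. In each round of STV, every voter *supports* her favorite surviving candidate, and a survivor's *score* is its number of supporters. A survivor of lowest score is eliminated. The last survivor wins.

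Ties are governed by a priority function $\pi\colon C\to\{0,\dots,m-1\}$. The *key* of a survivor $c$ is $m\cdot \mathit{score}(c)+\pi(c)$. A *run* is an elimination order in which each round removes a survivor of minimum key. An injective $\pi$ is a *fixed tie-breaking order*, and then the run is unique. A constant $\pi$ gives *parallel-universes tie-breaking*, and we call its runs *free runs*. Every run is a free run. A survivor's key never decreases, so the keys at which candidates are eliminated form a nondecreasing sequence.

**Single-Peaked Preferences.** We name the candidates $1,\dots,m$ in the order of the axis. A vote is *single-peaked* if there are no $a<c<b$ such that it ranks $c$ below both $a$ and $b$. As in [Wal07, FHHR09], the axis is part of the input, and manipulators must also cast single-peaked votes. For problems without manipulators, any valid axis will do, and one can be found in polynomial time [ELO08].

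For $a<b$, let $N(a,b)$ be the number of votes that prefer $a$ to $b$. We add sentinels $0$ and $m+1$, which count as permanent survivors when we speak of neighbors. We put $N(0,b)=0$, and for $a\ge1$ we let $N(a,m+1)$ be the number of votes. A function on pairs is *monotone* if it is nondecreasing in both arguments. For $N$ this says that
$$N(a,c)\le N(a,b)\le N(c,b)\qquad\text{whenever } a<c<b.$$

The first part of the next lemma is the locality principle [FHHR09, Lemma 3.4] in the form we need.

**Lemma 2.1.**

1. *For single-peaked votes, $N$ is monotone. If $a<c<b$ are consecutive survivors, then $\mathit{score}(c)=N(c,b)-N(a,c)$. If $c$ is eliminated, each of its supporters moves to $a$ or to $b$.*
2. *Every monotone function from the pairs $1\le a<b\le m$ to $\{0,\dots,n\}$ is the function $N$ of a list of $n$ single-peaked votes, which can be computed in time polynomial in $m$ and $n$.*

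**Proof.** Let $a<c<b$ be candidates. A single-peaked vote with $a\succ c$ has $c\succ b$, and hence $a\succ b$. A single-peaked vote with $a\succ b$ has $c\succ b$. This gives monotonicity. It also shows that a voter's preference among the survivors decreases on each side of the one she supports. So for consecutive survivors $a<b$, she prefers $a$ to $b$ exactly if she supports a candidate at or to the left of $a$. The rest of part 1 follows.

For part 2, let voter $i$ prefer $a$ to $b$, where $a<b$, exactly if $N(a,b)\ge i$. On a triple $a<c<b$, monotonicity leaves only the outcomes $b\succ c\succ a$, $c\succ b\succ a$, $c\succ a\succ b$, and $a\succ c\succ b$. Each is transitive and none ranks $c$ last. ∎

Fix a set of candidates who are present and an order in which they are eliminated. A *route* starts at a present candidate and, whenever its current candidate is eliminated, moves to a surviving neighbor that is not a sentinel. By Lemma 2.1, the support of a single-peaked vote follows a route. The converse also holds.

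**Lemma 2.2.** *Every route is followed by some single-peaked vote over $C$, and such a vote can be found in polynomial time.*

**Proof.** Let the route be $c_1,c_2,\dots$. We build the vote from the top, keeping the ranked candidates an interval of the axis. Start with $c_1$. When $c_j$ is eliminated, extend the interval toward $c_{j+1}$, one candidate at a time, until it contains $c_{j+1}$. By induction, everyone ranked above $c_{j+1}$ is then absent or eliminated. At the end, extend the interval to all of $C$. Every top segment of the vote is an interval, so the vote is single-peaked. ∎

**Winner, Manipulation, and Control Problems.** Each problem has a distinguished candidate $p$.

- *Winner Determination* asks whether $p$ wins some free run.
- *Position Determination* asks, given $j$, whether $p$ is the $j$th candidate eliminated in some free run. The winner counts as the $m$th.
- *Coalitional Manipulation* asks, given $k$ in unary, whether the goal can be reached by adding $k$ single-peaked votes.
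- *Control by Adding Candidates* asks whether the goal can be reached by adding candidates from a given set of spoilers, with or without a limit on their number.
- *Control by Deleting Candidates* asks whether the goal can be reached by deleting at most a given number of candidates other than $p$.

In the last three problems $\pi$ is part of the input. The *constructive* goal is that $p$ wins some run, and the *destructive* goal is that someone else wins some run. We call all of these, in all their variants, the *STV problems*.

**Complexity Notions.** The Exponential Time Hypothesis (ETH) says that, for some $c>0$, 3-SAT on $\nu$ variables cannot be decided in time $O(2^{c\nu})$. Impagliazzo, Paturi, and Zane [IPZ01] proved that under ETH, 3-SAT cannot be decided in time $2^{o(\ell)}$, where $\ell$ is the number of variables plus the number of clauses.

## 3 Winners, Control, and Large Coalitions

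### 3.1 Results

Our first theorem removes NP-hardness from all the STV problems at once, unless NP has quasi-polynomial-time algorithms.

**Theorem 3.1.** *For single-peaked electorates, each of the STV problems can be solved in time $(mn)^{O(\log n)}$. When the answer is yes, a successful action and run can be found within the same time.*

The logarithm in the exponent counts how often a score can grow by a constant factor. Our second theorem shows that each of these scales can carry an independent constraint, so that the logarithm is needed.

**Theorem 3.2.** *Unless ETH fails, none of the STV problems can be solved for single-peaked electorates in time $|I|^{o(\log|I|)}$, where $|I|$ is the input length. For manipulation and control this holds both for fixed tie-breaking orders and for parallel-universes tie-breaking.*

We prove these theorems in Sections 3.2 and 3.3. First we give two consequences.

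**Corollary 3.3.** *Under ETH, each of the STV problems for single-peaked electorates is in NP but is neither in P nor NP-hard.*

**Proof.** An action and a run form a certificate. Theorem 3.2 excludes membership in P. By Theorem 3.1, NP-hardness would give a quasi-polynomial-time algorithm for 3-SAT. ∎

A list of votes is *single-crossing* if it can be ordered so that each pair of candidates changes its relative order at most once.

**Corollary 3.4.** *The bounds of Theorems 3.1 and 3.2 also hold for Winner Determination in single-crossing electorates.*

**Proof.** The hard instances of Section 3.3 come from part 2 of Lemma 2.1, whose votes are single-crossing.

For the upper bound, every free run begins by eliminating all candidates of score zero, which changes no score. Each remaining candidate is ranked first by someone. Such a single-crossing list is known to be single-peaked along its first vote [EFS20]. Indeed, suppose that the first vote has $a\succ c\succ b$ and that a vote $v$ ranks $c$ below both $a$ and $b$. Let $u$ be a vote that ranks $c$ first. If $u$ precedes $v$, then $\{a,c\}$ changes order twice. Otherwise $\{c,b\}$ does. ∎

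### 3.2 The Deferred Proof of Theorem 3.1

We solve one general task. Each candidate has a cost in $\{0,1,\infty\}$ for being present and another for being absent. There are $k\ge0$ manipulators and a set of target candidates. We seek the cheapest set of present candidates for which some manipulator votes and some run elect a target. This covers every STV problem except Position Determination, which we treat at the end. In this section, $N$ counts only the nonmanipulators.

The idea is as follows. Suppose that $a$ and $b$ outlast everyone between them, and that $c$ is the last of those to be eliminated. The two sides of $c$ interact through the requirement that $c$ always has enough votes to survive. Checking this seems to require the whole history of the votes that $c$ receives from each side. We will show that a short summary of each history suffices.

**Definition 3.5.** Let $0\le a<b\le m+1$. A *schedule* $S$ on $(a,b)$ has a *label* $\mu(S)\in\{0,\dots,k\}$. The label must be $0$ if $a=0$, and it must be $k$ if $a>0$ and $b=m+1$. The *boundary* of $S$ is $\beta(S)=N(a,b)+\mu(S)$. The schedule has one of two forms.

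- It is *empty*, meaning that all candidates strictly between $a$ and $b$ are absent. We then put $\tau(S)=-1$.
- It has a present candidate $c$ with $a<c<b$ as its *root*, and two *children*: a schedule $S^-$ on $(a,c)$ and a schedule $S^+$ on $(c,b)$. We then put
$$s(S)=\beta(S^+)-\beta(S^-),\qquad \tau(S)=m\,s(S)+\pi(c).$$

The *leaves* of $S$ are its empty subschedules, ordered from left to right. For an integer $\theta\ge0$, list from left to right the maximal subschedules of $S$ (possibly $S$ itself) that have $\tau<\theta$. Let $L_S(\theta)$ and $R_S(\theta)$ be the boundaries of the first and the last of them.

Empty schedules are *valid*. A schedule with root $c$ is *valid* if its children are valid and the following hold.

- **(V1)** $\mu(S^-)\le\mu(S)\le\mu(S^+)$, and the label of the last leaf of $S^-$ is at most the label of the first leaf of $S^+$.
- **(V2)** $\tau(S^-)\le\tau(S)$ and $\tau(S^+)\le\tau(S)$.
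- **(V3)** $m\,\bigl(L_{S^+}(\theta)-R_{S^-}(\theta)\bigr)+\pi(c)\ge\theta$ for all integers $\theta$ with $0\le\theta\le\tau(S)$.

The label stands for the number of manipulators who prefer $a$ to $b$. The numbers $s(S)$ and $\tau(S)$ stand for the score and the key at which the root is eliminated. We write $\tau(c)$ for the $\tau$-value of the subschedule rooted at $c$.

In a valid schedule, (V1) and the monotonicity of $N$ give $\beta(S^-)\le\beta(S)\le\beta(S^+)$. Hence $s(S)\ge0$, the function $L_S$ is nondecreasing and at most $\beta(S)$, and $R_S$ is nonincreasing and at least $\beta(S)$. Also, $L_S(0)$ and $R_S(0)$ are the boundaries of the first and last leaves.

**Lemma 3.6.** *There is a valid schedule on $(0,m+1)$ with root $w$ and with $P$ as its set of present candidates if and only if the manipulators can vote so that $w$ wins some run on $P$. Moreover, given such a schedule, every ordering of $P$ by nondecreasing $\tau$ that puts descendants before ancestors is a run for suitable manipulator votes.*

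**Proof.** Take a run, and regard the winner as eliminated last, with score $n$. Starting from $(0,m+1)$, let the root on $(a,b)$ be the last present candidate between $a$ and $b$ to be eliminated. Let the label be the number of manipulators who prefer $a$ to $b$, with the stated conventions for sentinels. Lemma 2.1, applied to the manipulators, gives (V1). When the root $c$ on $(a,b)$ is eliminated, its neighbors are $a$ and $b$. So $\tau(c)$ is its key at that time, and (V2) follows.

For $\theta\le\tau(c)$, consider the moment when exactly the candidates with $\tau<\theta$ have been eliminated. The left side of (V3) is the key of $c$ at that moment. It is at least the key of the next candidate eliminated, which is at least $\theta$. Thus (V3) holds.

Conversely, take a valid schedule and an ordering as in the statement. One exists by (V2). Eliminate the candidates in this order. At each moment, every gap between consecutive survivors belongs to a subschedule all of whose candidates are gone. By (V1), the labels of the gaps are initially nondecreasing from $0$ to $k$. Each elimination replaces two adjacent labels by one that lies between them, so the labels stay nondecreasing.

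Let manipulator $i$ support the survivor whose left gap has label less than $i$ and whose right gap has label at least $i$. She changes candidates only when her own is eliminated, and she then moves to a neighbor. This is a route, so Lemma 2.2 supplies a vote for her. With these votes, each survivor's score is the difference between the boundaries of its two gaps.

Consider the round in which the ordering eliminates $c'$. Its key is then $\theta=\tau(c')$. Every survivor $c$ has $\tau(c)\ge\theta$. By (V3), the key of $c$ was at least $\theta$ when exactly the candidates with $\tau<\theta$ were gone, and it has not decreased since. So $c'$ has minimum key, and the ordering is a run. ∎

All values of $\tau$ are less than $m(n+1)$. For $0\le\theta\le m(n+1)$, define the *truncated gains*
$$\hat L_S(\theta)=\min\{\theta,\ m(L_S(\theta)-L_S(0))\},\qquad 
\hat R_S(\theta)=\min\{\theta,\ m(R_S(0)-R_S(\theta))\}.$$
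They record how much $a$ and $b$ have gained from the candidates between them. Once a gain alone guarantees survival, its exact size is forgotten.

The untruncated gains can have a linear number of steps, since a strong candidate may absorb a long series of weak neighbors. The next lemma, the heart of the algorithm, shows that truncation hides all but logarithmically many of these steps.

**Lemma 3.7.** *As $S$ ranges over all valid schedules, only $(mn)^{O(\log n)}$ different functions $\hat L_S$ and $\hat R_S$ occur.*

**Proof.** We treat $\hat L_S$. The argument for $\hat R_S$ is its mirror image.

Let $S_0,S_1,\dots,S_r=S$ be the chain in which $S_0$ is the first leaf and $S_{i-1}=S_i^-$. Put $\tau_i=\tau(S_i)$ and $G_i=\beta(S_i)-\beta(S_0)$. For $i\ge1$, put $s_i=s(S_i)$ and
$$\Phi_i=\beta(S_i^+)-\beta(S_0)=s_i+G_{i-1}.$$
Then $0\le\Phi_i\le n$.

For $1\le i<r$, apply (V3) to $S_{i+1}$ at $\theta=\tau_i$. We have
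$$L_{S_{i+1}^+}(\tau_i)\le\beta(S_{i+1}^+)\quad\text{and}\quad R_{S_i}(\tau_i)=R_{S_i^+}(\tau_i)\ge\beta(S_i^+).$$
Priorities are at most $m-1$, so $m(\Phi_{i+1}-\Phi_i)+m-1\ge\tau_i\ge m s_i$. By integrality,
$$\Phi_{i+1}\ge\Phi_i+s_i.\tag{1}$$

On the window $\tau_{i-1}<\theta\le\tau_i$ we have $\hat L_S(\theta)=\min\{\theta,mG_{i-1}\}$. There are three kinds of index $i$.

- If $G_{i-1}>s_i$, then $mG_{i-1}>\tau_i$. So $\hat L_S(\theta)=\theta$ throughout the window.
- If $\Phi_i=0$, then $\hat L_S$ is zero on the window. By (1), these indices form an initial segment, so their windows merge into one interval.
- Otherwise $\Phi_i\ge1$ and $s_i\ge\Phi_i/2$. By (1), $\Phi_{i+1}\ge\frac32\Phi_i$ unless $i=r$. So there are at most $1+\log_{3/2}n$ such indices.

For $\theta>\tau_r$ we have $\hat L_S(\theta)=\min\{\theta,mG_r\}$. Thus $\hat L_S(\theta)=\theta$ outside $O(\log n)$ intervals, and on each of those it equals $\min\{\theta,g\}$ for a constant $g\le mn$. So the function is specified by $O(\log n)$ integers between $0$ and $m(n+1)$. ∎

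**Proof of Theorem 3.1.** The *signature* of a valid schedule $S$ consists of its pair $(a,b)$, its root (if any), its label, $\tau(S)$, the pairs and labels of its first and last leaves, and the tables of $\hat L_S$ and $\hat R_S$. By Lemma 3.7 there are $(mn)^{O(\log n)}$ signatures.

Suppose we are given the signatures of valid schedules $S^-$ on $(a,c)$ and $S^+$ on $(c,b)$, and a label for their parent $S$. We can compute $\tau(S)$ and check (V1) and (V2) directly. The left side of (V3) is the sum of the three terms
$$m\bigl(L_{S^+}(0)-R_{S^-}(0)\bigr)+\pi(c),\qquad m\bigl(L_{S^+}(\theta)-L_{S^+}(0)\bigr),\qquad m\bigl(R_{S^-}(0)-R_{S^-}(\theta)\bigr).$$
Given (V1), all three are nonnegative. So their sum is at least $\theta$ exactly if it is still at least $\theta$ after the last two are replaced by $\hat L_{S^+}(\theta)$ and $\hat R_{S^-}(\theta)$. Hence (V3) can be checked from the signatures too. The signature of $S$ is also determined, because
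$$\hat L_S(\theta)=\begin{cases}\hat L_{S^-}(\theta)&\text{if }\theta\le\tau(S),\\ \min\{\theta,\ m(\beta(S)-L_{S^-}(0))\}&\text{otherwise,}\end{cases}$$
and symmetrically for $\hat R_S$.

The cost of a schedule on $(a,b)$ is the total cost of the candidates strictly between $a$ and $b$. We process the pairs $(a,b)$ in order of increasing $b-a$. For each pair we generate the empty schedules, and we try all roots, labels, and pairs of stored signatures for the children. For each signature obtained we keep one cheapest schedule. This takes time $(mn)^{O(\log n)}$. By Lemma 3.6, a cheapest schedule on $(0,m+1)$ whose root is a target solves the general task and yields the votes and the run.

For Position Determination, all candidates are present and $k=0$. We try each value $\theta^*$ for $\tau(p)$, and we let schedules mark each candidate as *early* or *late*, subject to three rules.

- Early candidates have $\tau\le\theta^*$, and late candidates have $\tau\ge\theta^*$.
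- The candidate $p$ is late and has $\tau(p)=\theta^*$.
- If a candidate is early or is $p$, the roots of its nonempty children are early.

We add the root's mark and the number of early candidates to the signature. We accept if some schedule on $(0,m+1)$ has exactly $j-1$ early candidates.

A run with $p$ in position $j$ gives such a marking: the early candidates are those eliminated before $p$. Conversely, given a marking, list the early candidates, then $p$, and then the other late candidates. Sort both lists by $\tau$, with descendants first. By Lemma 3.6 the result is a run, and $p$ has position $j$ in it. ∎

### 3.3 The Deferred Proof of Theorem 3.2

The proof has three steps. We first turn a formula into a system of inequalities arranged by powers of two. We then build an election in which STV checks these inequalities, halving the number of survivors at each scale. Finally, we let tie-breaking, manipulators, or a chair choose the values of the variables.

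For a positive integer $s$, let $d(s)$ be the largest power of two dividing $s$.

**Definition 3.8.** Let $M\ge2$ and $q+1\ge2$ be powers of two. A *dyadic system* has variables $v_1,\dots,v_{M-1}\in\{0,\dots,q\}$. An index $s$ is *regular* if $d(s)<s$ and $s+2d(s)<M$. For each regular $s$, with $d=d(s)$, the system has one constraint
$$h_s(v_s,v_{s+d})\le v_s+v_{s+2d},$$
where $h_s\colon\{0,\dots,q\}^2\to\{0,\dots,H\}$ is a given function that is nondecreasing in both arguments. For the other indices we put $h_s=0$.

**Lemma 3.9.** *Given a 3-CNF formula with $\ell$ variables and clauses in total, one can construct in time $2^{O(\sqrt\ell)}$ an equisatisfiable dyadic system in which $M$, $q$, and $H$ are $2^{O(\sqrt\ell)}$.*

**Proof.** Give each clause two new Boolean variables. Replace the clause by the equation saying that its literals and these two variables sum to $3$. The equations are solvable exactly if the formula is satisfiable. For some $\kappa=O(\sqrt\ell)$, split the variables into $\kappa$ blocks of size $\kappa$, adding dummies as needed. Split the equations into $\kappa$ blocks of size at most $\kappa$.

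Put $Q=2^\kappa-1$ and $\Lambda=6^\kappa$. Identify the assignments to a variable block with $0,\dots,Q$. For $u\le Q$, let $\varphi_{ij}(u)$ be the number whose $r$th base-6 digit is the contribution of variable block $j$, under assignment $u$, to the $r$th equation of block $i$. For $u>Q$, put $\varphi_{ij}(u)=0$. Let $b_i$ have one digit $3$ for each equation of block $i$.

No equation has a left side above $5$, so there are no carries. Thus the formula is satisfiable exactly if there are $u_1,\dots,u_\kappa\le Q$ with $\sum_j\varphi_{ij}(u_j)=b_i$ for all $i$. Moreover, for all nonnegative integers $u_j$,
$$\Bigl|\sum_j\varphi_{ij}(u_j)-b_i\Bigr|<\Lambda.\tag{2}$$

Let $G=4^\kappa$. Let $M$ be the least power of two that is at least $(4\kappa+2)G$. Let $q+1$ be the least power of two above $\Lambda(\kappa2^\kappa+1)$. For $1\le j\le\kappa$, put $a_j=(4j-1)G$ and $a'_j=(4j+1)G$, and write $u_j=v_{a_j}$ and $u'_j=v_{a'_j}$.

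Set $h_{a_j}$ to the constant $Q$. Its constraint then reads
$$u_j+u'_j\ge Q.\tag{3}$$
For every other $s$ with $d(s)\ge G$, set $h_s=0$.

There are $2\kappa$ powers of two below $G$. Match them with the pairs $(i,\eta)$, where $1\le i\le\kappa$ and $\eta\in\{1,-1\}$. Fix one such power $d$ and its pair. For each multiple $t$ of $2d$ with $4d\le t\le M-2d$, define a function $f_t$ by
$$f_{a_j}(y)=\Lambda(y+1)+\eta\,\varphi_{ij}(y),\qquad f_{a'_j}(y)=\Lambda y,\qquad f_t=0\text{ otherwise}.$$
Then add the positive constant $q-\Lambda\kappa2^\kappa-\eta b_i$ to $f_{a_1}$. All the indices $a_j$ and $a'_j$ occur among these $t$. Since $0\le\varphi_{ij}<\Lambda$, every $f_t$ is nonnegative and nondecreasing.

The regular indices with $d(s)=d$ are $3d,5d,\dots,M-3d$. For each of them put $h_s(x,y)=2x+f_{s+d}(y)$. The constraints become
$$v_{s+2d}\ge v_s+f_{s+d}(v_{s+d}).$$
So the variables $v_{3d},v_{5d},\dots,v_{M-d}$ serve as partial sums, and no other constraint depends on them. They can be chosen within $\{0,\dots,q\}$ exactly if $\sum_t f_t(v_t)\le q$, that is, exactly if
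$$\Lambda\sum_j(u_j+u'_j-Q)+\eta\Bigl(\sum_j\varphi_{ij}(u_j)-b_i\Bigr)\le0.\tag{4}$$

The system is therefore satisfiable exactly if (3) and (4) can be met for all $j$, $i$, and $\eta$. By (2), inequality (4) forces equality in every instance of (3), so each $u_j$ is at most $Q$. The two signs $\eta$ then give $\sum_j\varphi_{ij}(u_j)=b_i$. Conversely, a solution of these equations satisfies (3) and (4) with $u'_j=Q-u_j$. The size bounds are immediate from the definitions. ∎

**The election.** Fix a dyadic system. The axis consists of nonempty *groups* of candidates, in the order
$$A_1,B_1,A'_1,\ A_2,B_2,A'_2,\ \dots,\ A_M,B_M,A'_M,\ E.$$
We call $A_t\cup B_t\cup A'_t$ *cluster* $t$. The group $B_t$ is its *core*, and $A_t$ and $A'_t$ are its *guards*. Every candidate in a cluster has a *value* in $\{0,\dots,q\}$. Values are $0$ in $A_t$, nondecreasing from left to right in $B_t$, and $q$ in $A'_t$. The sizes of the groups will be chosen later.

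Put
$$\Delta=2H+4q+1,\quad U=3\Delta,\quad V=UM^2,\quad W=100(q+1)M^2V,\quad n_0=MW+M^2V.$$
Let $g(r)=\sum_{i=1}^r\lceil i/2\rceil=\lfloor(r+1)^2/4\rfloor$. There will be $2n_0+1$ voters. For $a<b$, define $N(a,b)$ as follows.

1. Suppose that $a$ has value $x$ and lies in cluster $s$, and that $b$ has value $y$ and lies in cluster $t>s$. Then
$$N(a,b)=sW+s(t-s)V+\varepsilon.$$
Here $\varepsilon=0$ unless $t-s$ is a power of two that divides $s$. In that case, with $r=s/(t-s)$,
$$\varepsilon=U g(r)+\delta,\qquad \delta=\begin{cases}2h_s(x,y)&\text{if $r$ is odd,}\\ 4y+1&\text{if $r$ is even.}\end{cases}$$

2. Suppose that both lie in cluster $t$. If $b\in A'_t$, then $N(a,b)=(t-0.3)W$. Otherwise, if $a\in A_t$, then $N(a,b)=(t-0.7)W$. Otherwise both lie in $B_t$, and $N(a,b)=(t-0.7)W+\gamma_t(a,b)$. Here $\gamma_t$ is a monotone integer function with values in $[0,0.4W]$, to be chosen later.

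3. Suppose that $b\in E$. Then $N(a,b)$ is $n_0$ if $a$ lies in a cluster below $M$, is $n_0+1$ if $a$ lies in cluster $M$, and is $2n_0+1$ if $a\in E$.

In case 1 we have $0\le\delta\le\Delta$, $0\le\varepsilon<V$, and
$$sW\le N(a,b)\le sW+W/100.\tag{5}$$

The function $N$ is monotone. Within case 1, moving $b$ to a later cluster adds at least $V$ to the middle term, which exceeds any loss in $\varepsilon$. Moving $a$ to a later cluster increases $N$, by (5). Moving either candidate rightward within its cluster cannot decrease $\delta$. Cases 2 and 3 are monotone by inspection. Finally, (5) and the range $[(t-0.7)W,(t-0.3)W]$ of case 2 give monotonicity across the cases.

So Lemma 2.1 provides single-peaked votes that realize $N$. We call the result the *base election*.

**Lemma 3.10.** *Remove any candidates from the base election, leaving at least one in each group. Every free run first reduces each group to one survivor. Assign to $v_t$ the value of the survivor of $B_t$, for each $t<M$. If this assignment satisfies the dyadic system, the winner belongs to $B_M$. Otherwise the winner belongs to $E$.*

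**Proof.** *First phase.* While every group has a survivor, Lemma 2.1 and (5) give the total score of each group. A guard has between $0.29W$ and $0.31W$. A core has exactly $0.4W$. The group $E$ has at least $n_0$, all of it held by its leftmost survivor.

If some group has two survivors, then some candidate has score at most $0.2W$. The sole survivor of a group has at least $0.29W$. So the run reduces each group to one survivor before it empties any group. Let $p$ and $e$ be the survivors of $B_M$ and $E$.

*Second phase.* While all core survivors remain, each has score at least $0.4W$, and each remaining guard has at most $0.31W$. So the guards are eliminated next.

The candidate $e$ always has score at least $n_0$, and the others share at most $n_0+1$. So $e$ reaches the last round. There it loses to $p$ and beats any other core survivor. It remains to show that $p$ wins exactly if the assignment satisfies the system.

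*Third phase.* For a power of two $d\le M$, say that the run is *at level $d$* if the survivors are $e$ and the core survivors of clusters $d,2d,\dots,M$. The run is now at level $1$. If it reaches level $M$, then $p$ wins. So it suffices to prove two claims about a run at level $d<M$.

- **(A)** If all constraints with $d(s)=d$ hold, the run reaches level $2d$.
- **(B)** If $p$ wins, all constraints with $d(s)=d$ hold.

Put $R=M/d$ and $T=d(W+dV)$. Let $z_r$ be the survivor of cluster $rd$, so that $z_R=p$. Let $\sigma_r$ be the score of $z_r$ at the start of the level. For $1\le r<R$, let $\varepsilon_r$ and $\delta_r$ be the terms $\varepsilon$ and $\delta$ of the pair $(z_r,z_{r+1})$, and put $\varepsilon_0=\delta_0=0$. Then $N(z_r,z_{r+1})=rT+\varepsilon_r$. Hence
$$\sigma_r=T+\varepsilon_r-\varepsilon_{r-1}=T+U\lceil r/2\rceil+\delta_r-\delta_{r-1}\qquad(r<R),$$
$$\sigma_R=T+M(M-d)V+1-\varepsilon_{R-1}.$$
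It follows that
$$T<\sigma_r<T+V<\sigma_R\le T+W/100\qquad(r<R).$$
Call $z_{2j-1}$ and $z_{2j}$ the *$j$th pair*. We need three facts.

(i) *Both scores $\sigma_{2j-1}$ and $\sigma_{2j}$ are smaller than the scores $\sigma_r$ of all later pairs.* This follows from $U=3\Delta$, from $|\delta_r-\delta_{r-1}|\le\Delta$, and from the bound on $\sigma_R$.

(ii) *We have $\sigma_{2j-1}\ne\sigma_{2j}$. Moreover, $\sigma_{2j-1}>\sigma_{2j}$ exactly if $s=(2j-1)d$ is regular and its constraint is violated.* For the last pair, $s$ is not regular and $\sigma_R$ is the larger score. For every other pair,
$$\sigma_{2j}-\sigma_{2j-1}=\delta_{2j}+\delta_{2j-2}-2\delta_{2j-1}.$$
If $j=1$, then $s$ is not regular and this equals $\delta_2>0$. For the remaining $j$, the index $s$ is regular, and the difference equals
$$4\bigl(v_s+v_{s+2d}-h_s(v_s,v_{s+d})\bigr)+2.$$

(iii) *If $z_r$ is gone and $z_{r+1}$ survives, then $z_{r+1}$ has score above $T+W/100$.* By (5), the term subtracted in its score has dropped from at least $rdW$ to at most $(r-1)dW+W/100$. So it has gained at least $0.99W$.

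To prove (A), suppose that exactly $z_1,z_3,\dots,z_{2j-3}$ have been eliminated in this level. By (iii), the candidates $z_2,z_4,\dots,z_{2j-2}$ have scores above $T+W/100$. The candidates $z_{2j-1},\dots,z_R$ still have the neighbors, and so the scores, that they had at the start of the level. By (i) and (ii), $z_{2j-1}$ has the unique lowest score and is eliminated next. After $R/2$ rounds the run is at level $2d$.

To prove (B), suppose that $p$ wins. We show, for $j=R/2,\dots,1$, that $z_{2j-1}$ is eliminated with score at most $\sigma_{2j}$. This gives $\sigma_{2j-1}\le\sigma_{2j}$ for every $j$, and then (ii) gives (B).

When $z_{R-1}$ is eliminated, $p$ still has the neighbors $z_{R-1}$ and $e$, and so has score $\sigma_R$. This proves the case $j=R/2$.

Now suppose that the statement holds for some $j>1$, and consider the round in which $z_{2j-1}$ is eliminated. Its score is at most $\sigma_{2j}\le T+W/100$, so by (iii), $z_{2j-2}$ is still a survivor. The score of $z_{2j-2}$ is then at least $\sigma_{2j-1}$, which by (i) exceeds $\sigma_{2j-2}$. So $z_{2j-2}$ has already lost a neighbor, and that neighbor must be $z_{2j-3}$. In the earlier round that eliminated $z_{2j-3}$, the candidate $z_{2j-2}$ still had both of its neighbors, and so had score $\sigma_{2j-2}$. Thus $z_{2j-3}$ was eliminated with score at most $\sigma_{2j-2}$. This is the statement for $j-1$. ∎

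**Proof of Theorem 3.2.** We reduce dyadic systems to each of the STV problems. The reductions for manipulation and control work for every $\pi$.

*Manipulation.* Let each guard have one member, and let $B_M=\{p\}$ and $E=\{e\}$. For $t<M$, let $B_t$ have one candidate of each value, and identify these candidates with their values. For $x<y$, let $\nu(x,y)$ be the unique integer in $(x,y]$ that is divisible by the largest power of two. If $x<c<y$, then $\nu(x,y)$ equals $\nu(x,c)$ or $\nu(c,y)$, and $\nu(x,c)\le c<\nu(c,y)$. So $\nu$ is monotone. Put $\gamma_t(x,y)=\omega\,\nu(x,y)$, where $\omega=0.4W/(q+1)$.

The nonmanipulators are $2M$ copies of each base vote, and there are $M-1$ manipulators. A difference of one in base scores becomes a difference of $2M$, which the manipulators cannot overcome. So every run of the manipulated election is a free run of the base election. If the system is unsatisfiable, Lemma 3.10 shows that $e$ always wins.

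Suppose instead that $v_1,\dots,v_{M-1}$ satisfy the system. Let manipulator $t$ cast any single-peaked vote with the candidate $v_t$ of $B_t$ on top. We show that these chosen candidates survive the first phase.

Call an interval *dyadic* if it has the form $[i2^j,(i+1)2^j)$. We claim that throughout the first phase, $[0,q+1)$ is partitioned into dyadic intervals that each contain exactly one survivor of $B_t$. This is true initially. While it is true, $\nu$ of two consecutive survivors is the common endpoint of their intervals. So each survivor's base score is $\omega$ times the length of its interval.

A candidate eliminated from $B_t$ therefore has a shortest interval. Its sibling, the other half of the parent dyadic interval, is a union of intervals of the partition. None of these is shorter, so the sibling is a single interval of the partition. Merging the two restores the claim.

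Now suppose that some chosen candidate were the first of them to be eliminated in the first phase. The owner of its sibling interval would have the same base score and no manipulator's support, and hence a strictly lower score. This is impossible. So the chosen candidates survive the phase, and by Lemma 3.10, $p$ wins. This handles the constructive problem for $p$ and the destructive problem for $e$.

*Winner and Position Determination.* Use the same base election, without manipulators. If the system is satisfiable, the run just described is a free run that $p$ wins. If it is not, then $e$ wins every free run. Winner Determination is the case $j=m$ of Position Determination.

*Control.* Use the base election with $\gamma_t=0$ for all $t$. The rightmost present member of each core then holds the core's whole score, and so it survives the first phase.

For adding candidates, take the same groups as above. Let the spoilers be the core candidates of positive value, with limit $M-1$ or with no limit. Every choice of spoilers leaves all groups nonempty. Every assignment can be obtained by adding at most one candidate to each of $B_1,\dots,B_{M-1}$.

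For deleting candidates, let the limit be $K=(M-1)q$. Give each guard $K+1$ members. For $t<M$, give $B_t$ exactly $K+1$ members of value $0$ and one member of each positive value. In the constructive case, let $B_M=\{p\}$ and $|E|=K+1$. In the destructive case, let $E=\{e\}$ and $|B_M|=K+1$, with $e$ as the distinguished candidate. No group can be emptied. Every assignment can be obtained by deleting from each $B_t$ the candidates of value above $v_t$.

In each control problem, Lemma 3.10 shows that the goal can be reached exactly if the system is satisfiable.

*Size.* Every election above is constructed in time polynomial in $M$, $q$, and $H$, with the votes listed one by one. By Lemma 3.9, a formula of size $\ell$ yields in time $2^{O(\sqrt\ell)}$ an instance of length $2^{O(\sqrt\ell)}$. An algorithm running in time $|I|^{o(\log|I|)}$ would thus decide 3-SAT in time $2^{o(\ell)}$, contradicting ETH. ∎

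## 4 Manipulation by Small Coalitions

The proof of Theorem 3.2 uses either many ties or many manipulators. The theorem of Bartholdi and Orlin needs only one manipulator. We now show that in a single-peaked electorate, a small coalition can afford to try all of its strategies.

**Theorem 4.1.** *For single-peaked electorates and a fixed tie-breaking order, constructive and destructive manipulation by $k$ voters can be solved in time $(mn^4)^k\cdot\mathrm{poly}(m,n)$. In particular, both problems are in P for every fixed $k$.*

A manipulator may face a linear number of left-or-right decisions, so the obvious bound on her options is exponential. The proof gives weights to the options and shows that an option of small weight forces a large increase in the scores around her.

**Proof.** By Lemmas 2.1 and 2.2, it suffices to search over routes. Try all $m^k$ choices of starting candidates, and simulate STV for each. Suppose that a manipulator's candidate $x$ is eliminated and that neither neighbor of $x$ is a sentinel. We call this a *choice point* for her, and the search branches on which neighbor she moves to. If several manipulators support $x$, they branch one after another. We show that for fixed starting candidates, the search tree has at most $n^{4k}$ leaves.

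At a choice point, let $s\ge1$ be the score of $x$, and let $\Phi$ be the total score of $x$ and its two neighbors. Both are measured just before the elimination. Since $x$ has the lowest score, $\rho=\Phi/s$ is at least $3$. Call the neighbor with the higher score *large* and the other *small*, deciding a tie arbitrarily. Give the two branches the weights
$$w_{\text{small}}=\Bigl(\frac{\rho}{\rho+1}\Bigr)^3,\qquad w_{\text{large}}=\frac3\rho\Bigl(\frac{\rho}{\rho+1}\Bigr)^3.$$
Their sum is at most $1$, since $(1+1/\rho)^3\ge1+3/\rho$. Let the weight of a leaf be the product of the weights on its path. The leaves then have total weight at most $1$. It suffices to show that on every path, the choices of each manipulator contribute a factor of at least $n^{-4}$.

Suppose that she moves to $y$ at a choice point with parameters $(s,\Phi)$, and that her next choice point has parameters $(s',\Phi')$. Once she supports the leftmost or the rightmost survivor, she has no further choice points. So her next choice point is the elimination of $y$, and $y$ is not outermost at that time. In particular, at the first of the two choice points, $y$ has a neighbor $z$ on the side away from $x$, and $z$ has score at least $s$.

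After $x$ is eliminated, all who supported $x$, a neighbor of $x$, or $z$ support $y$ or a neighbor of $y$. By Lemma 2.1, this remains true as long as $y$ survives. Hence $\Phi'\ge\Phi+s$, and so $\Phi/\Phi'\le\rho/(\rho+1)$.

Also $s'\ge s$. If $y$ is the large neighbor, then $s'\ge\Phi/3$, so $s/s'\le3/\rho$. In either case, the weight of the branch taken is at least
$$\frac{s}{s'}\Bigl(\frac{\Phi}{\Phi'}\Bigr)^3.$$

At her last choice point, either branch has weight at least $(3/\rho)(3/4)^3\ge1/\rho=s/\Phi$. If her choice points have parameters $(s_1,\Phi_1),\dots,(s_r,\Phi_r)$, the product of her weights is therefore at least
$$\frac{s_1}{s_r}\Bigl(\frac{\Phi_1}{\Phi_r}\Bigr)^3\frac{s_r}{\Phi_r}=\frac{s_1\Phi_1^3}{\Phi_r^4}\ge n^{-4}.$$
Each path is simulated in polynomial time, and Lemma 2.2 turns successful routes into votes. ∎

Under ETH, the fixed tie-breaking order cannot be dropped from Theorem 4.1. With parallel-universes tie-breaking, the lower bound of Theorem 3.2 already applies when $k=0$.

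## 5 Related Work

Our starting point is the paper of Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe [FHHR09]. From it we take the locality of plurality scores and the plan of running a dynamic program over pairs of neighboring candidates. Their algorithms concern one round of plurality. The schedules, the truncated gains, and the growth bounds are what we add to handle a whole sequence of rounds. Brandt et al. [BBHH15] carried their program over to bribery and to several Condorcet-consistent rules, a class that does not include STV.

Walsh [Wal07] proved that weighted coalitional manipulation of STV is NP-hard for single-peaked electorates, already with three candidates. That result relies on weights written in binary, so it is consistent with Theorem 3.1. His later experiments [Wal10] found manipulation by one voter easy on sampled elections, including single-peaked ones. Theorem 4.1 gives a worst-case guarantee for the single-peaked case.

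For unrestricted preferences, Conitzer, Sandholm, and Lang [CSL07] solve manipulation by one voter in time $O(n\,1.62^m)$. They build the manipulator's vote during the count, an idea that we reuse in Section 4. Coleman and Teague [CT07] handle coalitions in time $O(m!\,(n+mk))$. For parallel-universes tie-breaking, Wang et al. [WSS+19] give practical search algorithms. Boehmer, Bredereck, and Peters [BBP23] give hardness results and parameterized algorithms, and our Position Determination problem is theirs. We know of no earlier subexponential algorithm for the single-peaked case of any of our problems.

Other work studies different questions about STV in structured electorates. Tomlinson, Ugander, and Kleinberg [TUK23] analyze where the winner can lie on a line. Birmpas et al. [BCD+26] compute exclusion zones when there is one voter at each vertex of a planar graph. De Panafieu, Durand, and Lang [PDL26] determine the rule's communication complexity, including for single-peaked profiles.

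Some of our tools are standard. Characterizations of the pairwise counts of single-peaked electorates, close to Lemma 2.1, appear for example in [Sme18]. The base-6 encoding in Lemma 3.9 follows the textbook reduction to subset sum. Splitting a formula into about $\sqrt\ell$ blocks is the usual route to quasi-polynomial lower bounds (see, e.g., [AIM14]). The layout of Section 3.3 has logarithmically many rows of exponentially growing length. It is analogous to the layout that Kisfaludi-Bak [Kis20] uses to prove tight quasi-polynomial bounds for intersection graphs in the hyperbolic plane.

## 6 Conclusions and Future Directions

Under ETH, the complexity of tie-breaking, unweighted coalitional manipulation, and candidate control for STV in single-peaked electorates is exactly $|I|^{\Theta(\log|I|)}$. Against a fixed number of manipulators and with a fixed tie-breaking order, no superpolynomial protection remains.

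Several questions are left open. Our dynamic program treats manipulators as interchangeable, so it does not cover attacks that select among given voters. What is the complexity of voter control, of bribery, and of computing the margin of victory? Is manipulation with a fixed tie-breaking order fixed-parameter tractable in $k$? Our hard instances are single-peaked and single-crossing, but we have not shown that they arise from Euclidean distances on a line. Does that further restriction give polynomial time? Finally, the question of Boehmer, Bredereck, and Peters also concerns other sequential rules, such as Baldwin's, which we have not addressed.
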